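\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}

\title{Sharp spacetime integral bounds for Navier-Stokes flows\\ in Wiener amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the three-dimensional Navier-Stokes equations with data in the amalgam space $E^r_q$, $r\ge3$, we find all exponents for which mild solutions belong to the spacetime classes $L^s_TE^p_m$ and $E^{s,p}_{T,m}$. We do so on bounded time intervals for every $q$, and on $(0,\infty)$ for $1\le q\le3$. The global bounds hold for every global solution, whatever its size. This enlarges the range of exponents obtained by Bradshaw, Lai and Tsai to the optimal one. The proof compares the solution pointwise with the Poisson extension of $|u_0|$, and uses a Bourgain-Brezis type inequality at the endpoint $q=1$. We also show that the restriction $q\le3$ is necessary: for each $q>3$ there are arbitrarily small data whose solutions either blow up or are unbounded in $E^r_q$.
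\end{abstract}

\tableofcontents

\section{Introduction}

We study the spacetime integrability of solutions of the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi=0,\quad \operatorname{div}u=0\quad\text{in }\R^3\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
when the divergence-free field $u_0$ lies in a Wiener amalgam space. With $Q_k=k+[-\frac12,\frac12)^3$, these spaces are given by the norms
\[
\|f\|_{E^r_q}=\big\|\,\|f\|_{L^r(Q_k)}\big\|_{\ell^q(k\in\Z^3)},\qquad 1\le r,q\le\infty .
\]
Unit balls in place of the cubes give equivalent norms. The norm increases with $r$ and decreases with $q$, and we have $E^r_r=L^r$ and $E^r_\infty=L^r_\uloc$. Thus $r$ describes small scales, which govern short times, and $q$ describes large scales, which govern long times.

The results on mild solutions closest to ours are the following.
\begin{enumerate}
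\item Fabes, Jones and Rivi\`ere \cite{FJR} treat data in $L^r$, $r>3$. Kato \cite{Kato} and Giga \cite{Giga} obtain global solutions for small data in $L^3$, with bounds in $L^s(0,\infty;L^p)$, $\frac2s+\frac3p=1$.
\item Giga, Inui and Matsui \cite{GIM} construct local solutions in $L^\infty$, and Maekawa and Terasawa \cite{MaTe} do so in $L^r_\uloc$, $r\ge3$.
\item Gallagher, Iftimie and Planchon \cite{GIP} prove that every global solution in $C([0,\infty);L^3)$ tends to zero in $L^3$ as $t\to\infty$.
\item Bradshaw, Lai and Tsai \cite{BLT} develop the theory in $E^r_q$. For small data in $E^3_q$, $q\le3$, they construct global solutions and prove global spacetime bounds under several conditions on the exponents \cite[Theorem 1.3]{BLT}. They point out that their linear estimates are not optimal and ask whether the range can be enlarged.
\end{enumerate}
Our aim is to replace the sufficient conditions of \cite{BLT} by necessary and sufficient ones, and to decide whether their global theorem extends to $q>3$.

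\subsection{Spacetime integrals}

For $1\le s,p,m\le\infty$ and $0<T\le\infty$ we use the two norms of \cite{BLT},
\[
\|u\|_{L^s_TE^p_m}=\|u\|_{L^s(0,T;E^p_m)},\qquad
\|u\|_{E^{s,p}_{T,m}}=\big\|\,\|u\|_{L^s(0,T;L^p(Q_k))}\big\|_{\ell^m(k\in\Z^3)}.
\]
The symbol $X_T$ stands for either space. Minkowski's inequality gives
\begin{equation}\label{mink}
\|u\|_{L^s_TE^p_m}\le\|u\|_{E^{s,p}_{T,m}}\qquad\text{if }m\le s.
\end{equation}
For data in $E^r_q$ put
\[
\alpha=\frac2s+\frac3p-\frac3r,\qquad \beta=\frac3q-\frac2s-\frac3m .
\]
We define a short-time condition (S) and, for $q<\infty$, a long-time condition (L):
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
$X_T$ & (S): $m\ge q$, and & (L)\\ \hline
$E^{s,p}_{T,m}$ & $\alpha>0$, or $\alpha=0$ and $s\ge r$ & $\beta>0$, or $\beta=0$ and $1<m<\infty$\\
$L^s_TE^p_m$ & $\alpha>0$, or $\alpha=0$ and $s\ge\max(r,q)$ & $\beta>0$, or $\beta=0$ and $s\ge q$
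\end{tabular}
\end{center}

\subsection{Mild solutions in amalgam spaces}

A mild solution of \eqref{NS} is a solution of
\[
u=e^{t\Delta}u_0-B(u,u),\qquad B(v,w)(t)=\int_0^te^{(t-\tau)\Delta}\mathbb P\nabla\cdot(v\otimes w)(\tau)\,d\tau,
\]
where $B$ is defined through the Oseen tensor. We call it \emph{regular} on $(0,T)$ if, for all $T'<T$,
\[
u\in L^\infty(0,T';L^3_\uloc),\qquad \sqrt t\,u\in L^\infty(\R^3\times(0,T')),\qquad \limsup_{t\to0}\sqrt t\,\|u(t)\|_\infty\le\ve_*.
\]
The absolute constant $\ve_*$ is fixed in Section \ref{sec3}. Regular solutions are bounded mild solutions away from $t=0$, hence smooth for $t>0$. They start as limits of the usual Picard sequence, as do the solutions in \cite{BLT}. We write
\[
P_h(x)=\frac{h}{\pi^2(h^2+|x|^2)^2},\qquad \W f(x,t)=(P_{\sqrt t}*|f|)(x).
\]
Below, $\ve_1>0$ is an absolute constant, and all data are divergence free.

\begin{theorem}[Bounded time intervals]\label{th1}
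Let $3\le r\le\infty$, $1\le q\le\infty$ and $u_0\in E^r_q$. If $(r,q)=(3,\infty)$, assume $\|u_0\|_{E^3_\infty}\le\ve_1$. Then \eqref{NS} has a unique regular solution $u$ on a maximal interval $(0,T^*)$.
\begin{enumerate}
\item[(a)] For every $T<T^*$ there is $A<\infty$ such that
\begin{equation}\label{dom}
|u(x,t)|\le A\,\W u_0(x,t),\qquad x\in\R^3,\quad 0<t<T.
\end{equation}
If $(1+\sqrt T)\|u_0\|_{E^3_\infty}\le\ve_1$, then $T<T^*$ and $A$ is an absolute constant. If $r<\infty$, then $u(t)\to u_0$ in $L^r_\loc$ as $t\to0$. If $r,q<\infty$, then $u\in C([0,T^*);E^r_q)$.
\item[(b)] If \textup{(S)} holds and $T<T^*$, then $\|u\|_{X_T}\le CA\|u_0\|_{E^r_q}$, where $C$ depends on $T$ and the exponents.
\item[(c)] If \textup{(S)} fails, then for every $T\in(0,\infty)$ there are arbitrarily small $u_0\in E^r_q$ with $T^*>T$ and $u\notin X_T$.
\end{enumerate}
\end{theorem}

\emph{Comments on Theorem \ref{th1}:}
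\begin{enumerate}
\item Local existence is known \cite{MaTe,BLT}. Part (b) with $\alpha=0$ overlaps \cite[Theorems 1.1--1.3]{BLT}, where the data or the time must be small in a way that depends on the exponents. For $(r,q)=(3,\infty)$, part (a) improves the $L^{3-\delta}_\loc$ convergence of \cite[Theorem 1.2]{BLT}. Part (c) extends \cite[Example 2.6]{BLT}, which concerns the heat equation.
\item The use of positive majorants for mild solutions goes back at least to Calder\'on \cite{Cal}; see also \cite{LR}. The smallness condition in our proof is equivalent to the Morrey space condition of \cite{Kato92,Taylor}. The advantage of the Poisson kernel is that it dominates the gradient of the Oseen tensor and also forms a semigroup.
\end{enumerate}

The next theorem is our main result.

\begin{theorem}[Global bounds]\label{th2}
Let $1\le q\le3\le r\le\infty$, let $u_0\in E^r_q\subset L^3$, and let $u$ be the regular solution.
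\begin{enumerate}
\item[(a)] If $T^*=\infty$, then \eqref{dom} holds with $T=\infty$ for some $A<\infty$. If $\|u_0\|_{L^3}\le\ve_1$, then $T^*=\infty$ and $A$ is an absolute constant.
\item[(b)] If $T^*=\infty$ and both \textup{(S)} and \textup{(L)} hold, then
\[
\|u\|_{X_\infty}\le CA\,(1+A\|u_0\|_{L^3})\,\|u_0\|_{E^r_q},
\]
where $C$ depends only on the exponents.
\item[(c)] If \textup{(S)} or \textup{(L)} fails, there are arbitrarily small $u_0\in E^r_q$ with $T^*=\infty$ and $u\notin X_\infty$.
\end{enumerate}
\end{theorem}

\emph{Comments on Theorem \ref{th2}:}
\begin{enumerate}
\item Take $r=3$ and $\frac2s+\frac3p=1$, as in \cite[Theorem 1.3]{BLT}, and define $m_1$ by $\frac2s+\frac3{m_1}=\frac3q$. For both norms, the bound holds exactly when
\[
3\le s\le\infty,\qquad m\ge m_1,
\]
with the single exception of $E^{\infty,3}_{\infty,1}$ for $q=1$. The further restrictions in \cite{BLT} are all removed. These are $s<\infty$, the lower bound $p'=p/(p-1)$ on $m$, the strict inequality $m>m_1$ for $q=1$, and, for $L^s_\infty E^p_m$, the condition $m\ge p$ when $3s<5q$.
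\item In \cite{BLT} the $E^3_q$ norm of $u_0$ must lie below a threshold depending on $(s,q,m)$. Here one absolute threshold on the $L^3$ norm suffices, and no smallness is needed if $u$ is known to be global. The case $r>3$ gives the global solutions anticipated in the comments on \cite[Theorem 1.1]{BLT}.
\item The endpoint $q=1$, $\beta=0$, $s<\infty$ is false for the heat flow of any integrable function with nonzero mean. It holds here because $\operatorname{div}u_0=0$. We use a refinement of the Bourgain-Brezis inequality \cite{BB} due to Stolyarov \cite{Sto}; see also \cite{HRS}.
\end{enumerate}

Finally we turn to $q>3$. Let $Z_q$ be the Banach space of continuous divergence-free fields in $E^\infty_q$ that vanish at infinity, with the $E^\infty_q$ norm.

\begin{theorem}[Data with slow decay]\label{th3}
Let $3<q\le\infty$. The set of $u_0\in Z_q$ for which
\[
T^*=\infty\qquad\text{and}\qquad\sup_{t>0}\|u(t)\|_{E^1_q}<\infty
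\]
is meagre in $Z_q$.
\end{theorem}

\emph{Comments on Theorem \ref{th3}:}
\begin{enumerate}
\item Fix $r\ge3$. Since $Z_q\subset E^r_q\subset E^1_q$, Theorems \ref{th2} and \ref{th3} show that \emph{all sufficiently small data in $E^r_q$ have a global regular solution in $L^\infty(0,\infty;E^r_q)$ if and only if $q\le3$.}
\item The proof uses Euler flows that amplify the $L^q$ norm of the velocity by a large factor. A recent preprint of Chen and Xie \cite{CX} obtains Lebesgue norm inflation for \eqref{NS}, a problem raised by Luo \cite{Luo}, from expanding vortex rings, an inviscid limit and a rescaling. We claim no priority for the amplification or for this way of transferring it to \eqref{NS}. The appendix gives a short proof of the amplification for all $2<q\le\infty$. Theorem \ref{th3} combines it with a rescaling to large lengths and a category argument.
\item Theorem \ref{th3} does not produce a singularity: we do not know whether the solutions in question blow up or grow as $t\to\infty$. For Schwartz data, $\|\la^{-1}u_0(\cdot/\la)\|_{E^r_q}\lesssim\la^{3/q-1}$ as $\la\to\infty$. So global existence for all small data with some $q>3$ would imply global regularity for all Schwartz data. For $q>3$ we also leave open the global bounds with $m>q$.
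\end{enumerate}

\medskip\noindent\textbf{Organization:} Section \ref{sec2} proves the linear estimates, and Section \ref{sec3} the positive parts of Theorems \ref{th1} and \ref{th2}. Section \ref{sec4} contains the counterexamples and the proof of Theorem \ref{th3}. The Euler flows are constructed in the appendix, Section \ref{sec5}.

\section{Linear estimates in Wiener amalgam spaces}\label{sec2}

\subsection{Kernel estimates}

The Poisson kernel has integral $1$ and satisfies
\begin{gather}
P_h*P_{h'}=P_{h+h'},\qquad (h/h')^3P_h\le P_{h'}\le(h'/h)P_h\quad(h\le h'),\label{P1}\\
\|P_h*g\|_b\lesssim h^{-3(\frac1a-\frac1b)}\|g\|_a\qquad(1\le a\le b\le\infty).\label{P2}
\end{gather}
Since $\sqrt t\le\sqrt{t-\tau}+\sqrt\tau\le2\sqrt t$, \eqref{P1} implies
\begin{equation}\label{P3}
P_{\sqrt{t-\tau}}*\W f(\tau)\le2\,\W f(t),\qquad 0<\tau<t.
\end{equation}
The heat kernel $\Gamma(\cdot,t)$ is bounded by $CP_{\sqrt t}$. The Oseen tensor $S$ obeys $|\nabla S(x,t)|\lesssim(|x|+\sqrt t)^{-4}\approx t^{-1/2}P_{\sqrt t}(x)$ by \cite{Sol}. Hence there is an absolute constant $C_0\ge1$ with
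\begin{equation}\label{ker}
|e^{t\Delta}f|\le C_0\W f,\qquad |B(v,w)(t)|\le C_0\int_0^t(t-\tau)^{-\frac12}P_{\sqrt{t-\tau}}*(|v||w|)(\tau)\,d\tau.
\end{equation}

For $f\in E^r_q$ put $g_k=\sum_j(1+|k-j|)^{-4}\|f\|_{L^r(Q_j)}$, and let $Q_k^*$ be the union of $Q_k$ and its $26$ neighbours. Then $\|f\|_{L^r(Q_k^*)}\lesssim g_k$ and $\|g\|_{\ell^q}\lesssim\|f\|_{E^r_q}$. As $P_h(x)\le h|x|^{-4}$,
\begin{equation}\label{split}
\W f(x,t)\le\W(f\one_{Q_k^*})(x,t)+C\sqrt t\,g_k,\qquad x\in Q_k,\quad t>0.
\end{equation}

For $h\ge1$ we have $P_h(x)\approx P_h(x')$ whenever $|x-x'|\le2$. Therefore
\begin{equation}\label{flat}
\sup_{Q_k}P_h*|f|\lesssim\inf_{Q_k}P_h*|f|,\qquad h\ge1 .
\end{equation}
If a nonnegative function of $(x,t)$ has this property at each time, then its $L^s_TE^p_m$ and $E^{s,p}_{T,m}$ norms are comparable to its $L^s_tL^m_x$ and $L^m_xL^s_t$ norms, respectively.

\subsection{Spacetime integral estimates}

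We begin with the analogue for $\W$ of Giga's estimate \cite{Giga}, with the same proof.

\begin{lemma}\label{giga}
Let $1\le a\le s\le\infty$ and $\frac2s+\frac3b=\frac3a$, with $a>1$ if $s<\infty$. Then $\|\W f\|_{L^s(0,\infty;L^b)}\lesssim\|f\|_a$.
\end{lemma}

\begin{proof}
For $s=\infty$ this is \eqref{P2}. Let $s<\infty$, so that $1<a<b$. By \eqref{P2}, the sublinear map $f\mapsto\|\W f(t)\|_b$ is of weak type $(\tilde a,\tilde s)$ for all $\tilde a$ near $a$, where $\frac2{\tilde s}=\frac3{\tilde a}-\frac3b$. By the Marcinkiewicz theorem in Lorentz spaces \cite[Theorem V.3.15]{SW}, it maps $L^a$ to $L^{s,a}(0,\infty)$, which embeds in $L^s$ since $a\le s$.
\end{proof}

\begin{lemma}\label{short}
Let $1<r\le\infty$, $1\le q\le\infty$ and $T<\infty$. Then $\|\sup_{0<t<T}\W f(\cdot,t)\|_{E^r_q}\lesssim_T\|f\|_{E^r_q}$. If \textup{(S)} holds, then $\|\W f\|_{X_T}\lesssim_T\|f\|_{E^r_q}$.
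\end{lemma}

\begin{proof}
The first bound follows from \eqref{split} and the Hardy-Littlewood maximal theorem. For the second we may take $m=q$. If $\alpha>0$, then \eqref{P2} and \eqref{split} give
\[
\|\W f(t)\|_{L^p(Q_k)}\lesssim_Tt^{-\gamma}g_k,\qquad \gamma=\tfrac32\big(\tfrac1r-\tfrac1p\big)_+,\qquad 0<t<T.
\]
Since $t^{-\gamma}\in L^s(0,T)$, this bounds both norms. If $\alpha=0$ and $s\ge r$, then Lemma \ref{giga} and \eqref{split} give $\|\W f\|_{L^s(0,T;L^p(Q_k))}\lesssim_Tg_k$. This bounds the $E^{s,p}_{T,q}$ norm, and by \eqref{mink} also the $L^s_TE^p_q$ norm when $s\ge q$.
\end{proof}

\begin{lemma}\label{long}
Let $1\le q<\infty$ and assume \textup{(L)}. Exclude the case
\begin{equation}\label{endpt}
q=1,\qquad\beta=0,\qquad s<\infty .
\end{equation}
Then $\|\one_{t>1}\W f\|_{X_\infty}\lesssim\|f\|_{E^1_q}$.
\end{lemma}

\begin{proof}
Let $\bar f$ equal $\|f\|_{L^1(Q_k)}$ on $Q_k$. Then $\|\bar f\|_q=\|f\|_{E^1_q}$, and $\W f\approx\W\bar f$ for $t\ge1$. By \eqref{flat} it suffices to bound $\W\bar f$ on $\{t>1\}$ in $L^s_tL^m_x$ or in $L^m_xL^s_t$. Note that $\beta\ge0$ implies $m\ge q$.

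For $L^s_tL^m_x$, \eqref{P2} gives $\|\W\bar f(t)\|_m\lesssim t^{-1/s-\beta/2}\|\bar f\|_q$, which suffices if $\beta>0$. If $\beta=0$ and $s\ge q$, we apply Lemma \ref{giga}.

For $L^m_xL^s_t$, Minkowski's inequality gives
\[
\|\W\bar f(x,\cdot)\|_{L^s(1,\infty)}\le(K*\bar f)(x),\qquad K(x)=\|P_{\sqrt t}(x)\|_{L^s_t(1,\infty)}\lesssim(1+|x|)^{-3+\frac2s}.
\]
Define $n$ by $\frac1n=1+\frac1m-\frac1q$, so that $3-\frac2s=\frac3n+\beta$. If $\beta>0$, then $K\in L^n$ and Young's inequality applies. If $\beta=0$ and $s<\infty$, then $1<q<m<\infty$ and the Hardy-Littlewood-Sobolev inequality applies. If $\beta=0$ and $s=\infty$, then $m=q>1$ and we use the maximal theorem instead.
\end{proof}

\begin{remark}
By \eqref{ker}, both lemmas apply to $e^{t\Delta}f$. For $d=3$, $q>1$ and $\beta\ge0$ they give the global $L^s_\infty E^p_m$ estimate in the whole range $q\le s<m$ discussed in \cite[Remark 2.5(iv)]{BLT}.
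\end{remark}

For the case \eqref{endpt} we need cancellation. Stolyarov \cite{Sto} proved that divergence-free fields in $L^1(\R^3)$ satisfy $\|f\|_{\dot B^{-3+3/m}_{m,1}}\lesssim\|f\|_1$ for $1<m<\infty$. A short proof is given in \cite[Theorem 1.1]{HRS}. In terms of the heat semigroup, the inequality reads
\begin{equation}\label{BBS}
\sum_{j\in\Z}2^{j(3-\frac3m)}\|e^{4^j\Delta}f\|_m\le C_m\|f\|_1,\qquad\operatorname{div}f=0,\quad1<m<\infty.
\end{equation}

\section{The Navier-Stokes equations in Wiener amalgam spaces}\label{sec3}

\subsection{A pointwise bound for mild solutions}

Set $\ve_0=(16\pi C_0^2)^{-1}$ and $\ve_*=2C_0\ve_0$. For $0<T\le\infty$ define
\[
\Lambda_T(f)=\sup_{0<t<T}\sqrt t\,\|\W f(t)\|_\infty .
\]

\begin{proposition}\label{picard}
A datum $u_0\in L^3_\uloc$ has at most one regular solution. If $\Lambda=\Lambda_T(u_0)\le\ve_0$, then a regular solution exists on $(0,T)$, and
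\begin{equation}\label{pw}
|u|\le2C_0\W u_0,\qquad|u-e^{t\Delta}u_0|\le C\Lambda\,\W u_0,
\end{equation}
with an absolute constant $C$.
\end{proposition}

\begin{proof}
For existence we may assume $u_0\ne0$. Let $Y$ be the Banach space of fields on $\R^3\times(0,T)$ with finite norm $\|v\|_Y=\|v/\W u_0\|_{L^\infty}$. For $v,w\in Y$ we have $|v||w|\le\Lambda\tau^{-1/2}\|v\|_Y\|w\|_Y\W u_0$ at time $\tau$. By \eqref{ker} and \eqref{P3},
\[
|B(v,w)(t)|\le2C_0\Lambda\|v\|_Y\|w\|_Y\,\W u_0(t)\int_0^t\frac{d\tau}{\sqrt{(t-\tau)\tau}}
=2\pi C_0\Lambda\|v\|_Y\|w\|_Y\,\W u_0(t).
\]
Also $\|e^{t\Delta}u_0\|_Y\le C_0$. Since $8\pi C_0^2\Lambda\le\frac12$, the map $v\mapsto e^{t\Delta}u_0-B(v,v)$ is a contraction of the ball of radius $2C_0$ in $Y$. Its fixed point satisfies \eqref{pw}. It is regular because $\sqrt t\,\|u(t)\|_\infty\le\ve_*$ and $\W u_0\in L^\infty(0,\infty;L^3_\uloc)$.

For uniqueness let $u,v$ be regular solutions and put $N(t)=\sup_x\|(u-v)(t)\|_{L^3(B_1(x))}$. By \eqref{ker},
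\[
N(t)\le C_0\int_0^t(t-\tau)^{-\frac12}\big(\|u(\tau)\|_\infty+\|v(\tau)\|_\infty\big)N(\tau)\,d\tau .
\]
For small $t$ the right side is at most $4\pi C_0\ve_*\sup_{(0,t)}N=\frac12\sup_{(0,t)}N$. Thus $N=0$ near $t=0$. At later times $u$ and $v$ are bounded, and Gronwall's lemma gives $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} (a), (b)]
By \eqref{P2}, \eqref{split} and the monotonicity of $t\mapsto\|\W f(t)\|_\infty$,
\begin{equation}\label{Lam}
\Lambda_\infty(f)\lesssim\|f\|_3,\qquad\Lambda_T(f)\lesssim(1+\sqrt T)\|f\|_{E^3_\infty},\qquad\Lambda_T(f)\lesssim T^{\frac12-\frac3{2r}}\|f\|_{E^r_\infty}\quad(T\le1).
\end{equation}
Hence $\Lambda_T(u_0)\to0$ as $T\to0$ if $r>3$. The same is true for $r=3$ and $q<\infty$, because bounded functions are dense in $E^3_q$. Proposition \ref{picard} now gives local existence and uniqueness. If $\ve_1$ is small enough, it also gives the assertions for small data, with $A=2C_0$.

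Suppose that \eqref{dom} holds up to and including a time $t_0\in(0,T^*)$, and that $\Lambda_h(u(t_0))\le\ve_0$. The field $u(t_0+\cdot)$ is the regular solution with datum $u(t_0)$. So \eqref{pw} and \eqref{P3} give
\begin{equation}\label{step}
|u(t)|\le2C_0A\,P_{\sqrt{t-t_0}}*\W u_0(t_0)\le4C_0A\,\W u_0(t),\qquad t_0<t<t_0+h.
\end{equation}
We have $\Lambda_h(u(t_0))\le\sqrt h\,\|u(t_0)\|_\infty$, and $u$ is bounded on compact subintervals of $(0,T^*)$. Thus finitely many such steps reach any $T<T^*$. This proves \eqref{dom}, and (b) follows from Lemma \ref{short}.

By Lemma \ref{short}, $|u(t)|$ is dominated on $(0,T)$ by a single function in $E^r_q$. By \eqref{ker},
\[
\|B(u,u)(t)\|_{E^{3/2}_\infty}\lesssim\sqrt t\,\|u\|_{L^\infty_TE^3_\infty}^2,
\]
so $u(t)\to u_0$ locally in measure as $t\to0$. Moreover $u$ is continuous for $t>0$. The continuity statements follow by dominated convergence.
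\end{proof}

\subsection{Global bounds for data with enough decay}

\begin{proof}[Proof of Theorem \ref{th2} (a), (b)]
For $\|u_0\|_3\le\ve_1$, part (a) follows from \eqref{Lam} and Proposition \ref{picard}. In general, if $T^*=\infty$, then $u\in C([0,\infty);L^3)$ by Theorem \ref{th1}. Hence $\|u(t)\|_3\to0$ by \cite{GIP}, and $\Lambda_\infty(u(t_0))\le\ve_0$ for some $t_0>0$. One more application of \eqref{step}, with $h=\infty$, proves (a).

Part (b) follows from (a) and Lemmas \ref{short} and \ref{long}, except for the times $t>1$ in the case \eqref{endpt}. In that case $\frac2s=3-\frac3m$ and $1<m\le3$. Write
\[
W=\W u_0,\qquad F_t(x)=\int_0^tW(x,\tau)^2\,d\tau .
\]
We claim that
\begin{equation}\label{Bpw}
|B(u,u)(t)|\lesssim A^2t^{-\frac12}P_{\sqrt t}*F_t .
\end{equation}
We use \eqref{ker} and $|u|\le AW$. For $\tau\le t/2$ we have $(t-\tau)^{-1/2}P_{\sqrt{t-\tau}}\lesssim t^{-1/2}P_{\sqrt t}$, which handles that part of the integral. Next let $\tau'<t/2<\tau<t$ and $h=\sqrt\tau-\sqrt{\tau'}$. Then $W(\tau)=P_h*W(\tau')$, so Jensen's inequality gives $W(\tau)^2\le P_h*W(\tau')^2$. Since $\sqrt{t-\tau}+h\approx\sqrt t$, \eqref{P1} yields
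\[
P_{\sqrt{t-\tau}}*W(\tau)^2\lesssim P_{\sqrt t}*W(\tau')^2 .
\]
Averaging over $\tau'\in(0,t/2)$ bounds the left side by $Ct^{-1}P_{\sqrt t}*F_t$. Integrating against $(t-\tau)^{-1/2}$ over $(t/2,t)$ completes the proof of \eqref{Bpw}.

For $j\ge0$ and $4^j\le t\le4^{j+1}$, it follows from \eqref{ker}, \eqref{Bpw} and \eqref{P1} that
\[
|u(t)|\lesssim G_j:=P_{2^j}*\Big(|e^{4^{j-1}\Delta}u_0|+A^22^{-j}F_{4^{j+1}}\Big).
\]
The function $G_j$ is independent of $t$ and satisfies \eqref{flat}. For either norm we therefore obtain, using \eqref{P2},
\[
\|\one_{t>1}u\|_{X_\infty}\lesssim\sum_{j\ge0}2^{\frac{2j}s}\|G_j\|_m
\lesssim\sum_{j\ge0}2^{j(3-\frac3m)}\|e^{4^{j-1}\Delta}u_0\|_m+A^2\sum_{j\ge0}2^{-j}\|F_{4^{j+1}}\|_1 .
\]
The first sum on the right is at most $C\|u_0\|_1$ by \eqref{BBS}. By Plancherel's theorem and the embedding $L^{3/2}\subset\dot H^{-1/2}$, the second is at most a constant times
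\[
\int_0^\infty\tau^{-\frac12}\|W(\tau)\|_2^2\,d\tau=2\int_0^\infty\big\|P_h*|u_0|\big\|_2^2\,dh\approx\big\||u_0|\big\|_{\dot H^{-1/2}}^2\lesssim\|u_0\|_{3/2}^2\le\|u_0\|_1\|u_0\|_3 .
\]
Since $\|u_0\|_1\le\|u_0\|_{E^r_1}$ and we may assume $A\ge1$, part (b) follows.
\end{proof}

\section{Sharpness of the results}\label{sec4}

\subsection{Necessity of the conditions on the exponents}

The second estimate in \eqref{pw} transfers lower bounds from the heat flow to the nonlinear flow.

\begin{lemma}\label{lower}
Let $0<T\le\infty$ and $0<c_0\le1$. Let $V_j\in C_c^\infty$, $j\ge1$, be nonzero and divergence free, and suppose that $f=\sum_jV_j\in L^3_\uloc$ has $\Lambda_{2T}(f)<\infty$. Let $\Omega_j\subset\R^3\times(0,T)$ be compact sets such that, on $\Omega_j$,
\begin{align}
|e^{t\Delta}V_j|&\ge c_0\W V_j,\label{H1}\\
\sum_{i\ne j}\W V_i&\le\frac{c_0}{2C_0}\W V_j.\label{H2}
\end{align}
Then for all small $\epsilon>0$ the regular solution with datum $\epsilon f$ exists on $(0,2T)$, and $|u|\ge\frac14c_0\epsilon\,\W V_j$ on $\Omega_j$ for every $j$.
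\end{lemma}

\begin{proof}
On $\Omega_j$ we have $|e^{t\Delta}f|\ge\frac12c_0\W V_j$ and $\W f\le2\W V_j$. By \eqref{pw}, $|u-\epsilon e^{t\Delta}f|\le C\epsilon^2\Lambda_{2T}(f)\W f$.
\end{proof}

Given any pairs $(V_j,\Omega_j)$ satisfying \eqref{H1}, we can arrange \eqref{H2} by translating the $j$th pair by a vector $x_j\in\Z^3$. Indeed, $\W V_i(x,t)\to0$ as $|x|\to\infty$, uniformly for bounded $t$. So we may choose the $x_j$ inductively such that
\[
\max_{\Omega_j}\W V_i\le2^{-i}\frac{c_0}{2C_0}\min_{\Omega_j}\W V_j\qquad\text{for all }i\ne j.
\]
We may also require that the sets $\operatorname{supp}V_j\cup\{x:(x,t)\in\Omega_j\text{ for some }t\}$ meet disjoint families of cubes. We call pairs translated in this way \emph{separated}. For them, $\|f\|_{E^r_q}$ is the $\ell^q$ norm of the sequence $\|V_j\|_{E^r_q}$.

\begin{proof}[Proof of Theorems \ref{th1} (c) and \ref{th2} (c)]
When (S) fails we take $T<\infty$. When (L) fails we take $T=\infty$ and $q\le3$. In both situations $f\in E^r_q$ implies $\Lambda_{2T}(f)<\infty$, by \eqref{Lam}. If (S) fails and $q\le3$, our small data have global solutions by Theorem \ref{th2} (a). So it suffices to find, in each case, pairs as in Lemma \ref{lower} with $f\in E^r_q$ for which the lower bounds force $u\notin X_T$.

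Let $\psi\ge0$ be a nonzero test function supported in $\{1<|x|<2\}$, and put $U=\curl(\psi\curl(\Gamma(\cdot,1)e_1))$. Then
\[
e_1\cdot e^{\Delta}U(0)=\int\psi\,|\curl(\Gamma(\cdot,1)e_1)|^2\,dx>0.
\]
Hence there is $\delta\in(0,\frac14)$ such that $|e^{t\Delta}U|\approx\W U\approx1$ for $|x|\le\delta$ and $1\le t\le1+\delta$. In Cases 1--4 we take
\[
V_j=c_jU(x/\la_j),\qquad\Omega_j=\{|x|\le\delta\la_j,\ \la_j^2\le t\le(1+\delta)\la_j^2\}.
\]
Then \eqref{H1} holds with a fixed $c_0$, and $\W V_j\approx c_j$ on $\Omega_j$. Put $\la_0=\frac14\min(1,\sqrt T)$. For \emph{small scales} $\la_j\le\la_0$ we set $c_j=a_j\la_j^{-3/r}$. For \emph{large scales} $\la_j\ge1$ we set $c_j=a_j\la_j^{-3/q}$. Then
\begin{equation}\label{bump}
\|V_j\|_{E^r_q}\lesssim a_j,\qquad
\|c_j\one_{\Omega_j}\|_{X_T}\gtrsim\begin{cases}a_j\la_j^{\alpha}&\text{for small scales},\\ a_j\la_j^{-\beta}&\text{for large scales}.\end{cases}
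\end{equation}

\medskip\noindent\textbf{Case 1:} $m<q$. Take separated pairs with $\la_j=\la_0$ and $a_j=j^{-1/m}$. Since $(a_j)\in\ell^q\setminus\ell^m$, we have $f\in E^r_q$ and $u\notin X_T$.

\medskip\noindent\textbf{Case 2:} $\alpha<0$ or $\beta<0$. Take separated pairs with $a_j=j^{-2}$, and $\la_j=2^{-j}\la_0$ or $\la_j=2^j$, respectively. The lower bound in \eqref{bump} tends to infinity.

\medskip\noindent\textbf{Case 3:} $X_T=L^s_TE^p_m$, $s<q$, and $\alpha=0$ or $\beta=0$. Take separated pairs with $\la_j$ as in Case 2 and $a_j=j^{-1/s}$, so that $(a_j)\in\ell^q$. The sets $\Omega_j$ occupy disjoint time intervals. Hence $\|u\|_{X_T}^s\gtrsim\epsilon^s\sum a_j^s=\infty$.

\medskip\noindent\textbf{Case 4:} either (i) $\alpha=0$ and $s<r$, or (ii) $X_T=E^{s,p}_{\infty,m}$, $\beta=0$ and $m=\infty$. Here we do not translate. In (i) put $b=r$ and $\la_j=L^{-j}\la_0$. In (ii), where $s=2q/3$, put $b=q$ and $\la_j=L^j$. In both cases $1\le s<b<\infty$. Let $a_j=j^{-1/s}$ and $\gamma=\min(\frac3b,3-\frac3b)>0$. On $\Omega_j$, \eqref{P2} gives
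\[
\W V_i\lesssim c_i\min\big(1,(\la_i/\la_j)^3\big)\le c_j(1+|i-j|)L^{-\gamma|i-j|}.
\]
So \eqref{H2} holds for large $L$. In (i) the $V_j$ have disjoint supports inside $Q_0$. In (ii) their supports meet disjoint families of cubes. In both cases $\|f\|_{E^r_q}\lesssim\|(a_j)\|_{\ell^b}<\infty$. On the other hand,
\[
\|u\|_{X_T}^s\ge\|u\|_{L^s(0,T;L^p(Q_0))}^s\gtrsim\epsilon^s\sum_jc_j^s\la_j^2\min(1,\la_j)^{3s/p}=\epsilon^s\sum_ja_j^s=\infty .
\]

\medskip\noindent\textbf{Case 5:} $X_T=E^{s,p}_{\infty,m}$, $\beta=0$ and $m=1$. Then $q=1$ and $s=\infty$. We use thin rings. In cylindrical coordinates $(\varrho,\theta,z)$, let $U_R=\chi(\varrho-R,z)e_\theta$, where $R$ is large and $\chi\ge0$ is a nonzero test function on the unit disc. This field is divergence free and $\|U_R\|_{E^\infty_1}\lesssim R$. Let $d(x)$ be the distance to the circle $\{\varrho=R,\ z=0\}$, and put
\[
\Omega^R=\{4\le d(x)\le\delta R,\ d(x)^2\le t\le2d(x)^2\},
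\]
with a new small constant $\delta$. The integral of $|U_R|$ over any ball is at most $C$ times its radius. A dyadic decomposition therefore gives $\W U_R\lesssim t^{-1}\le d^{-2}$ on $\Omega^R$. For the lower bound, write
\[
e_\theta(x)\cdot e^{t\Delta}U_R(x)=\int\Gamma(x-y,t)\,|U_R(y)|\cos(\theta_y-\theta_x)\,dy .
\]
The region $|\theta_y-\theta_x|\le d/R$ contributes at least $cd^{-2}$. The integrand is negative only where $|x-y|\ge R/2$, and that region contributes at most $Cd^{-2}(R/d)e^{-(R/d)^2/32}$ in absolute value. For small $\delta$ we conclude that $|e^{t\Delta}U_R|\approx\W U_R\approx d^{-2}$ on $\Omega^R$, uniformly in $R$.

Now take separated pairs with $V_j=j^{-2}R_j^{-1}U_{R_j}$ and $\Omega_j=\Omega^{R_j}$, where $R_j=2^jR_0$ and $R_0$ is large. Then $f\in E^\infty_1$. If a cube $Q_k$ meets $\{10\le d\le\delta R/2\}$, then $Q_k\times\{t\}\subset\Omega^R$ for an interval of times $t$. Since $\int_{10\le d\le\delta R/2}d^{-2}\,dx\approx R\log R$, we obtain
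\[
\|u\|_{E^{\infty,p}_{\infty,1}}\gtrsim\epsilon\sum_jj^{-2}\log R_j=\infty .
\]

These five cases cover every way in which (S) or (L) can fail.
\end{proof}

\subsection{Failure of global boundedness for \texorpdfstring{$q>3$}{q>3}}

The following proposition is proved in the appendix; compare \cite{CX}.

\begin{proposition}\label{euler}
Let $2<q\le\infty$ and $\epsilon>0$. There are $T_0>0$ and a solution $w\in\bigcap_kC([0,T_0];H^k(\R^3))$ of the Euler equations with $\|w(0)\|_q<\epsilon$ and $\|w(T_0)\|_q>1/\epsilon$.
\end{proposition}

\begin{lemma}\label{amp}
Let $3<q\le\infty$ and $\epsilon>0$. There is $\phi\in Z_q$ with $\|\phi\|_{E^\infty_q}<\epsilon$ whose regular solution satisfies $\|u(T)\|_{E^1_q}>1/\epsilon$ for some $T<T^*$.
\end{lemma}

\begin{proof}
Take $w$ from Proposition \ref{euler}. Let $w^\nu$ be the Navier-Stokes solution with viscosity $\nu$ and datum $w(0)$. The usual energy estimate (see \cite{Kato72}) shows that $y=\|w^\nu-w\|_{H^3}$ satisfies $y'\le C_w(y+y^2+\nu)$, with $y(0)=0$. Hence $w^\nu$ exists on $[0,T_0]$ for small $\nu$, and $w^\nu\to w$ in $C([0,T_0];H^3)$.

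For large $\la$ put $\nu=\la^{3/q-1}$. This tends to zero as $\la\to\infty$ because $q>3$. The field
\[
u(x,t)=\la^{-3/q}\,w^\nu\Big(\frac x\la,\frac t{\nu\la^2}\Big)
\]
solves \eqref{NS} and lies in $C([0,T];H^3)$, where $T=\nu\la^2T_0$. It is thus the regular solution for its datum, and $T<T^*$.

For $g\in H^3\subset W^{1,q}$ let $g_\la=\la^{-3/q}g(\cdot/\la)$, so that $\|g_\la\|_q=\|g\|_q$. For every $p$, Morrey's inequality on each cube gives
\[
\Big|\|g_\la\|_{E^p_q}-\|g\|_q\Big|\le\big\|\operatorname{osc}_{Q_k}|g_\la|\big\|_{\ell^q}\lesssim\|\nabla g_\la\|_q=\la^{-1}\|\nabla g\|_q .
\]
Thus $\|u(0)\|_{E^\infty_q}\to\|w(0)\|_q$ and $\|u(T)\|_{E^1_q}\to\|w(T_0)\|_q$ as $\la\to\infty$. Take $\phi=u(0)$ with $\la$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For $M\in\mathbb N$ let $\mathcal G_M$ be the set of $u_0\in Z_q$ with $T^*=\infty$ and $\sup_t\|u(t)\|_{E^1_q}\le M$. It suffices to show that $\mathcal G_M$ is nowhere dense. Suppose that it is dense in an open ball $\mathcal O$. Pick $a\in\mathcal G_M\cap\mathcal O$, with solution $v$.

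By Lemma \ref{amp} there is $\phi\in Z_q$ with two properties. First, $a+\phi(\cdot-y)\in\mathcal O$ for all $y\in\Z^3$. Second, its solution $w$ has $\|w(T)\|_{E^1_q}>M$ at some time $T$. Choose $y_n\in\Z^3$ with $|y_n|\to\infty$, and write $\phi_n,w_n$ for the translates of $\phi,w$ by $y_n$. Choose $b_n\in\mathcal G_M$ with $\|b_n-a-\phi_n\|_{E^\infty_q}\to0$, and let $u_n$ be the corresponding solutions.

Since $a$ and $\phi$ are bounded and vanish at infinity, \eqref{dom} shows that the same is true of $v$ and $w$, uniformly on $[0,T]$. Hence $|v||w_n|\to0$ uniformly on $\R^3\times[0,T]$. The fields $V_n=v+w_n$ are bounded there by a fixed number $R$ and satisfy
\[
V_n=e^{t\Delta}b_n-B(V_n,V_n)+e_n,\qquad e_n=e^{t\Delta}(a+\phi_n-b_n)+B(v,w_n)+B(w_n,v).
\]
By \eqref{ker}, $\|e_n\|_{L^\infty(\R^3\times(0,T))}\to0$, and the continuous function $D_n(t)=\|u_n(t)-V_n(t)\|_\infty$ obeys
\[
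D_n(t)\le\|e_n\|_{L^\infty}+C_0\int_0^t(t-\tau)^{-\frac12}\big(2R+D_n(\tau)\big)D_n(\tau)\,d\tau .
\]
Gronwall's lemma gives $D_n(t)\le C(R,T)\|e_n\|_{L^\infty}$ as long as $D_n\le1$. For large $n$ this bound therefore holds on all of $[0,T]$. Consequently $u_n(\cdot+y_n,T)\to w(T)$ locally uniformly. Fatou's lemma gives $\|w(T)\|_{E^1_q}\le M$, a contradiction.
\end{proof}

\section{Appendix: amplification of Lebesgue norms by Euler flows}\label{sec5}

We prove Proposition \ref{euler} by following a thin pair of anti-parallel vortex rings as they contract and separate, and then reversing time. The monotonicity of the moment $I$ below is due to Choi and Jeong \cite{CJ}; see also \cite{GMT}. The velocity estimate is in the spirit of Feng and \v Sver\'ak \cite{FS}.

\begin{proof}[Proof of Proposition \ref{euler}]
Consider axisymmetric fields $v=v_\varrho e_\varrho+v_ze_z$. Then $\curl v=\omega e_\theta$ with $\omega=\partial_zv_\varrho-\partial_\varrho v_z$, and the Euler equations give
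\begin{equation}\label{axi}
\partial_t\omega+\partial_\varrho(v_\varrho\omega)+\partial_z(v_z\omega)=0,\qquad\partial_\varrho(\varrho v_\varrho)+\partial_z(\varrho v_z)=0.
\end{equation}
In particular, $\omega/\varrho$ is transported by the flow. Smooth compactly supported vorticities of this form generate global solutions that are continuous in time with values in every $H^k$ \cite{UY,MB}. The vorticity remains compactly supported, so $v=O(|x|^{-2})$ at infinity. Integrals over $H=\{\varrho>0,\ z>0\}$ are taken with respect to $d\varrho\,dz$. Constants below do not depend on $\delta$ or $t$.

\medskip\noindent\textbf{Step 1: the data.} Let $-\zeta$ be a nonzero, radially nonincreasing test function on the unit disc. For small $\delta>0$ put
\[
\omega_0=\delta^{-2}(\partial_2\zeta)\Big(\frac{\varrho-1}\delta,\frac z\delta\Big).
\]
This function is odd in $z$ and nonnegative in $H$. The field $\omega_0e_\theta$ is the $z$-derivative of $\delta^{-1}\zeta(\frac{\varrho-1}\delta,\frac z\delta)e_\theta$, which is bounded in $L^2(\R^3)$. Hence $\|v(0)\|_2\lesssim1$. With $\Phi=\delta^2\omega_0e_\theta$ we have
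\[
1\approx\int_{\R^3}\curl v(0)\cdot\Phi\,dx\le\|v(0)\|_q\|\curl\Phi\|_{q'}\lesssim\delta^{1-\frac2q}\|v(0)\|_q .
\]
Thus
\begin{equation}\label{init}
\|v(0)\|_q\gtrsim\delta^{-1+\frac2q}.
\end{equation}
The symmetry in $z$ is preserved, so $v_z=0$ on $\{z=0\}$. For all $t$ we then have
\begin{equation}\label{cons}
\|v(t)\|_2\lesssim1,\qquad\int_H\omega\lesssim1,\qquad0\le\omega\lesssim\varrho\,\delta^{-2}\quad\text{in }H.
\end{equation}

\medskip\noindent\textbf{Step 2: the choice of time.} Let $I(t)=\int_H\varrho^2\omega\ge0$, so that $I(0)\lesssim1$. By \eqref{axi} and integration by parts,
\[
I'=\int_H2\varrho v_\varrho(\partial_zv_\varrho-\partial_\varrho v_z)=\int_H\varrho\,\partial_z(v_\varrho^2-v_z^2)=-\int_0^\infty v_\varrho(\varrho,0,t)^2\varrho\,d\varrho .
\]
Put $\ell=\log(1/\delta)$. It follows that there is $t_\delta\in(0,\ell)$ with
\begin{equation}\label{good}
I(t_\delta)\lesssim1,\qquad\int_0^\infty v_\varrho(\varrho,0,t_\delta)^2\varrho\,d\varrho\lesssim\ell^{-1}.
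\end{equation}

\medskip\noindent\textbf{Step 3: the velocity at time $t_\delta$.} Let $\xi=(\varrho,z)$ and $\xi'=(\varrho',z')$ be points of the meridian half-plane, and let $d=|\xi-\xi'|$. Then
\[
\int_0^{2\pi}\frac{\varrho'\,d\theta}{d^2+4\varrho\varrho'\sin^2(\theta/2)}=\frac{2\pi\varrho'}{d\sqrt{d^2+4\varrho\varrho'}}\le\frac{2\pi}d .
\]
The Biot-Savart law and the symmetry in $z$ therefore give
\begin{equation}\label{BS}
|v(\xi)|\le\int_H\frac{\omega(\xi')}{|\xi-\xi'|}\,d\xi',\qquad\xi\in H.
\end{equation}
A set $D\subset H$ contributes at most $C\|\omega\|_{L^1(D)}^{1/2}\|\omega\|_{L^\infty(D)}^{1/2}$ to this integral. Put $\kappa=\ell^{-1/5}$.

By \eqref{cons}, the set $\{\varrho'<\kappa\}$ contributes at most $C\kappa^{1/2}/\delta$. By \eqref{cons} and \eqref{good}, the set $\{2^j\le\varrho'<2^{j+1}\}$ contributes at most $C2^{-j/2}/\delta$. Hence $\{\varrho'>1/\kappa\}$ contributes at most $C\kappa^{1/2}/\delta$. The set $\{|\xi-\xi'|>\delta/\kappa\}$ contributes at most $C\kappa/\delta$. It remains to consider
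\[
D=\{\xi'\in H:\ \kappa\le\varrho'\le1/\kappa,\ |\xi-\xi'|\le\delta/\kappa\},
\]
which we may assume is nonempty. Let $\varphi(\xi')$ equal $1$ for $|\xi'-\xi|\le\delta/\kappa$, vanish for $|\xi'-\xi|\ge\kappa/4$, and be affine in $\log|\xi'-\xi|$ in between. For small $\delta$ we have $\varrho'\ge\kappa/4$ on its support, and $\int|\nabla\varphi|^2\,d\xi'\lesssim\ell^{-1}$. Integration by parts, the Cauchy-Schwarz inequality, \eqref{cons} and \eqref{good} give
\[
\int_D\omega\le\int_H\omega\varphi=\int_H(v_z\partial_\varrho\varphi-v_\varrho\partial_z\varphi)-\int_0^\infty(v_\varrho\varphi)(\varrho',0)\,d\varrho'\lesssim(\kappa\ell)^{-\frac12}+\ell^{-\frac12}.
\]
Since $\omega\lesssim\kappa^{-1}\delta^{-2}$ on $D$, this set contributes at most $C\kappa^{-3/4}\ell^{-1/4}/\delta$ to \eqref{BS}. Altogether,
\[
\|v(t_\delta)\|_\infty\lesssim\delta^{-1}\ell^{-1/10}.
\]

\medskip\noindent\textbf{Step 4: time reversal.} Interpolating with the $L^2$ bound and using \eqref{init}, we find
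\[
\|v(t_\delta)\|_q\lesssim\big(\delta^{-1}\ell^{-1/10}\big)^{1-\frac2q}\lesssim\ell^{-\frac1{10}(1-\frac2q)}\|v(0)\|_q .
\]
Since $q>2$, we can fix $\delta$ so that $\|v(t_\delta)\|_q<\epsilon^2\|v(0)\|_q$. For any $\mu>0$, the field $w(x,t)=-\mu v(x,t_\delta-\mu t)$ solves the Euler equations on $[0,T_0]$, where $T_0=t_\delta/\mu$. Choosing $\mu$ with $\mu\|v(t_\delta)\|_q<\epsilon$ and $\mu\|v(0)\|_q>1/\epsilon$ completes the proof.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{BB} J. Bourgain and H. Brezis, New estimates for elliptic equations and Hodge type systems, J. Eur. Math. Soc. 9 (2007), 277--315.

\bibitem{BLT} Z. Bradshaw, C.-C. Lai and T.-P. Tsai, Mild solutions and spacetime integral bounds for Stokes and Navier-Stokes flows in Wiener amalgam spaces, arXiv:2207.04298.

\bibitem{Cal} C. P. Calder\'on, Initial values of Navier-Stokes equations, Proc. Amer. Math. Soc. 117 (1993), 761--766.

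\bibitem{CX} Q. Chen and Y. Xie, Vortex ring expansion mechanism for strong ill-posedness of the Navier-Stokes equations, arXiv:2612.03927.

\bibitem{CJ} K. Choi and I.-J. Jeong, On vortex stretching for anti-parallel axisymmetric flows, arXiv:2110.09079.

\bibitem{FJR} E. B. Fabes, B. F. Jones and N. M. Rivi\`ere, The initial value problem for the Navier-Stokes equations with data in $L^p$, Arch. Rational Mech. Anal. 45 (1972), 222--240.

\bibitem{FS} H. Feng and V. \v Sver\'ak, On the Cauchy problem for axi-symmetric vortex rings, Arch. Ration. Mech. Anal. 215 (2015), 89--123.

\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon, Asymptotics and stability for global solutions to the Navier-Stokes equations, Ann. Inst. Fourier 53 (2003), 1387--1424.

\bibitem{Giga} Y. Giga, Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier-Stokes system, J. Differential Equations 62 (1986), 186--212.

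\bibitem{GIM} Y. Giga, K. Inui and S. Matsui, On the Cauchy problem for the Navier-Stokes equations with nondecaying initial data, Quad. Mat. 4 (1999), 27--68.

\bibitem{GMT} S. Gustafson, E. Miller and T.-P. Tsai, Growth rates for anti-parallel vortex tube Euler flows in three and higher dimensions, arXiv:2303.12043.

\bibitem{HRS} F. Hernandez, B. Rai\c t\u a and D. Spector, Endpoint $L^1$ estimates for Hodge systems, Math. Ann. 385 (2023); arXiv:2108.06857.

\bibitem{Kato72} T. Kato, Nonstationary flows of viscous and ideal fluids in $\R^3$, J. Funct. Anal. 9 (1972), 296--305.

\bibitem{Kato} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions, Math. Z. 187 (1984), 471--480.

\bibitem{Kato92} T. Kato, Strong solutions of the Navier-Stokes equation in Morrey spaces, Bol. Soc. Brasil. Mat. 22 (1992), 127--155.

\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{The Navier-Stokes problem in the 21st century}, CRC Press, 2016.

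\bibitem{Luo} X. Luo, Sharp norm inflation for 3D Navier-Stokes equations in supercritical spaces, arXiv:2504.08288.

\bibitem{MaTe} Y. Maekawa and Y. Terasawa, The Navier-Stokes equations with initial data in uniformly local $L^p$ spaces, Differential Integral Equations 19 (2006), 369--400.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and incompressible flow}, Cambridge University Press, 2002.

\bibitem{Sol} V. A. Solonnikov, Estimates for solutions of a non-stationary linearized system of Navier-Stokes equations, Trudy Mat. Inst. Steklov. 70 (1964), 213--317.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{Sto} D. Stolyarov, Hardy-Littlewood-Sobolev inequality for $p=1$, Sb. Math. 213 (2022); arXiv:2010.05297.

\bibitem{Taylor} M. E. Taylor, Analysis on Morrey spaces and applications to Navier-Stokes and other evolution equations, Comm. Partial Differential Equations 17 (1992), 1407--1456.

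\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, J. Appl. Math. Mech. 32 (1968), 52--61.

\end{thebibliography}
\end{document}
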